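\documentclass{elsart}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{frontmatter}

\title{A polarizable and dissociable potential for water with the correct limit for every fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A classical potential for water is constructed in which every bond can break, and the atomic charges and oxygen dipoles are found self-consistently. We prove that the self-consistent solution is unique, the forces are continuous, and the energy per atom is bounded below. When a system of any total charge is pulled apart into arbitrary fragments, the energy tends to that of the best assignment of integer charges to them. No fragments or charges are assigned in advance, and only a polynomial number of convex minimizations is needed. A variational model made only of finite-range terms and Coulomb interactions cannot have both this limit and unique charges. The potential also reproduces prescribed monomer, dimer and trimer surfaces exactly.
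\end{abstract}
\end{frontmatter}

A water molecule splits into radicals in the gas and into ions in the liquid, so a dissociable model of it has to decide where the electrons go. Polarizable ionic models \cite{sd,oss,lps} fix the answer beforehand. In that of Lussetti, Pastore and Smargiassi \cite{lps}, which describes small clusters reasonably well with few parameters, every fragment carries a multiple of $0.8e$. The many-body potentials developed since \cite{mbpol,qaqua} are far more accurate, but their molecules cannot break.

The correct behavior is known \cite{pplb}. If a system of total charge $Q$ is separated into fragments $K_1,\dots,K_k$, its ground-state energy $U$ must tend to
\begin{equation}\label{limit}
U_\infty=\min\Big\{\sum_m U(K_m;q_m):\ q_m\in\mathbb Z,\ \sum_m q_m=Q\Big\}.
\end{equation}
Charge equilibration, empirical or machine-learned \cite{qeq,ko}, gives fractional charges instead. Split-charge schemes \cite{sqe,acks2} forbid long-range transfer, so the charge of a fragment is set by reference values. These can be made discrete variables \cite{muser}, whose optimization is then a combinatorial problem. Fragment charges can also be imposed through smooth constraints \cite{peeketi}, and learned functionals have been seen to approach integers in particular tests \cite{baldwin}. Yet Geng and Cao \cite{geng} found that all nine public machine-learned potentials they examined violate Eq.~(\ref{limit}), and that enforcing it beyond a cutoff makes the energy jump. Their smooth remedy treats one excess charge and uses a bond-length rule that is unsuitable for reacting molecules. Thomas et al.\ \cite{thomas} ask whether a local functional with ordinary multipole interactions can give the exact limiting behavior at all.

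In this Letter we construct a potential with the following properties, for any $N$ hydrogen and oxygen atoms at distinct positions and any integer charge $|Q|\le 2N$.
\begin{itemize}
\item[(i)] The charges and dipoles are unique. They follow from $O(N^2)$ strongly convex minimizations, and from a single one if the system has no gap wider than 5\,\AA.
\item[(ii)] The forces are continuous, and $U\ge -BN$ with $B$ independent of $N$, $Q$ and the geometry.
\item[(iii)] The energy, dipole and polarizability of the intact molecule equal prescribed functions of its geometry. So do the dimer and trimer energies on any chosen compact set of intact geometries.
\item[(iv)] For every division into fragments of fixed internal geometry, $U=U_\infty+O(1/d)$ as their smallest separation $d$ grows. If the minimizing integers in Eq.~(\ref{limit}) are unique, the fragment charges differ from them by $O(d^{-4})$.
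\end{itemize}
The fragments in (iv) may be atoms, droplets or complexes in mid-reaction, and they may carry any number of charges. To our knowledge no earlier self-consistent potential combines (i), (ii) and (iv). All results are analytic; no simulation has been performed.

Several ingredients are borrowed. Energies with kinks at integer charge come from Ref.~\cite{pplb} and have been applied to charge transfer in Refs.~\cite{cioslowski,valone}. Smearing the multipoles is Thole's cure for the polarization catastrophe \cite{thole}. Short-range two- and three-molecule corrections are used as in Ref.~\cite{mbpol}. The closest idea is that of Verstichel et al.\ \cite{verstichel}, who repaired dissociation in density-matrix calculations by requiring the energy of a chosen subsystem to lie above the interpolation of its integer-charge energies. What is new here is a way to impose such a requirement smoothly on all subsystems at once without losing convexity in the presence of Coulomb forces. Its proof extends Onsager's electrostatic inequality \cite{onsager} to nested clusters.

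We set $e=1$ ($e^2=14.40$\,eV\,\AA) and write $t_+=\max(t,0)$. Atom $i$ carries a variable $x_i\in[-2,2]$, and oxygen $j$ carries a dipole $\mathbf p_j$. The charge of a set $C$ of atoms is $Q_C=\sum_{i\in C}x_i$. A hat denotes linear interpolation between the values of a function at consecutive integers. The potential is
\begin{equation}\label{U}
U=\min_{x,\mathbf p}\Big[L+\tfrac12D(\rho,\rho)+\sum_C P_C\Big]+U_{SR},\qquad \sum_i x_i=Q,
\end{equation}
where $D(\rho,\rho')=\iint\rho(\mathbf r)\rho'(\mathbf r')/|\mathbf r-\mathbf r'|$. We describe its terms in turn.

A \emph{group} $a$ is any set of atoms of composition H, O, H$_2$, OH, H$_2$O or H$_3$O. Let $b_{ij}\in[0,1]$ be a smooth function of $r_{ij}$, equal to 1 up to 1.2\,\AA\ and to 0 from 1.5\,\AA\ on. For a hydrogen $h$ and an oxygen $j$ put
$$u_{hj}=\frac{b_{hj}}{\sum_{k\in O}b_{hk}+\prod_{k\in O}(1-b_{hk})},\qquad u_{h0}=1-\sum_{j\in O}u_{hj}\ge0 .$$
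The denominator is at least 1. A group made of oxygen $j$ and at least one hydrogen, and a pair of hydrogens, have the respective weights
\begin{align*}
w_a&=\prod_{h\in a}u_{hj}\prod_{h\notin a}(1-u_{hj}),\\
w_{hh'}&=u_{h0}u_{h'0}\,b_{hh'}\prod_{k\in H,\ k\ne h,h'}(1-b_{hk})(1-b_{h'k}).
\end{align*}
The first is the probability that exactly the hydrogens of $a$ choose $j$, if each chooses independently with probabilities $u$. These weights therefore add up to at most 1 on oxygen $j$ and at most $1-u_{h0}$ on hydrogen $h$. The pair weights on $h$ add up to at most $u_{h0}$, since $\sum_{h'}b_{hh'}\prod_{k\ne h,h'}(1-b_{hk})\le1$. Single atoms take the remaining weight, so $w_a\ge0$ and $\sum_{a\ni i}w_a=1$ for every $i$. A group is \emph{intact} if its bonds are at most 1.2\,\AA\ long and all other atoms are at least 1.5\,\AA\ from it. Its weight is then 1.

Charge is spread in clouds $g(r)=15(1-r^2/s^2)_+/(8\pi s^3)$ of radius $s$, for which
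$$D(g,g)=J=\frac{10}{7s},\qquad D(\partial_kg,\partial_lg)=T\delta_{kl},\qquad T=\frac{4\pi}3\int g^2=\frac{10}{7s^3}.$$
Let $g_a$ be the cloud centered on the oxygen of $a$, and $\mathbf p_a$ the dipole of that oxygen. Let $\sigma_a$ be a smooth distribution in the same ball with only harmonics $l\ge2$; it supplies the quadrupole and higher moments. For H and H$_2$, $g_a$ is the mean of the clouds on the atoms, and all terms in $\mathbf p_a$ and $\sigma_a$ are absent. The charge density is
\begin{equation}\label{rho}
\rho=\sum_a w_a\rho_a,\qquad \rho_a=Q_ag_a-\mathbf p_a\cdot\nabla g_a+\sigma_a ,
\end{equation}
and its integral is $\sum_ix_i$. The local term is
\begin{equation}\label{L}
L=\eta\sum_ix_i^2+\sum_aw_a\Big[\hat e_a(Q_a)+\tfrac12(\mathbf p_a-\boldsymbol\mu_a)\cdot\alpha_a^{-1}(\mathbf p_a-\boldsymbol\mu_a)-\tfrac12Tp_a^2\Big],
\end{equation}
where $\eta>0$ and, with $|a|$ the number of atoms in $a$,
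$$e_a(q)=E_a(q)-\kappa_aq^2-\tfrac12D(\sigma_a,\sigma_a),\qquad \kappa_a=\tfrac12D(g_a,g_a)+\eta/|a| .$$

The input $E_a(q)$ is the energy surface of the group with integer charge $q$. The inputs $\boldsymbol\mu_a$, $\alpha_a$ and $\sigma_a$ describe one chosen charge state, the neutral one for water. We take all inputs to be continuously differentiable in the positions and to respect rigid motions and exchange of like atoms; $U$ inherits these symmetries. We take $E_a$ to be bounded below, and $\boldsymbol\mu_a$ and $\sigma_a$ to be bounded. Wherever $w_a>0$ we require
\begin{equation}\label{cond}
E_a(q+1)-2E_a(q)+E_a(q-1)\ge2\kappa_a,\qquad \alpha_a^{-1}-T\ge{\rm const}>0 .
\end{equation}
Then $L$ is strongly convex in $(x,\mathbf p)$, that is, it stays convex after subtraction of some positive multiple of $|x|^2+|\mathbf p|^2$.

These conditions are mild. Real data are needed only for the neutral groups, the cations and the bound anions. The other charge states can be given high energies that satisfy Eq.~(\ref{cond}). This leaves three inequalities, on the ionization energy minus the electron affinity of H, O and OH. Table~\ref{par} shows that the measured values satisfy them comfortably. More generally, any data with bounded polarizabilities and with second differences above a positive constant are admissible for large enough $s$ and small enough $\eta$.

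\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
\textit{Chosen} & \textit{Derived} & \textit{Measured} \cite{crc}\\
\hline
$s=2.5$\,\AA & $2\kappa_a\le J+2\eta=8.43$\,eV & 12.8 (H), 12.2 (O), 11.2\,eV (OH)\\
$\eta=0.1$\,eV & $1/T=10.9$\,\AA$^3$ & $\alpha({\rm H_2O})\approx1.5$\,\AA$^3$\\
\hline
\end{tabular}
\caption{Parameters, and the quantities that enter Eq.~(\ref{cond})}
\label{par}
\end{table}

For a set $A$ of atoms, let $L_A$ and $\rho_A$ be given by Eqs.~(\ref{L}) and (\ref{rho}) with all other atoms removed, and put
$$\mathcal F_A(x,\mathbf p)=L_A+\tfrac12D(\rho_A,\rho_A),\qquad F_A(x)=\min_{\mathbf p}\mathcal F_A .$$
Both $L_A$ and $\rho_A$ are additive over parts of $A$ that are more than $2s$ apart.

The terms $P_C$ penalize fractional charge on sets that are far from everything else. For each nonempty proper subset $C$ of the system define
$$d_C=\Big(\sum_{i\in C,\,j\notin C}r_{ij}^{-12}\Big)^{-1/12},\qquad \ell_C=s+\frac32\Big(\sum_{i<j\in C}r_{ij}^{12}\Big)^{1/12},$$
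$$\tau_C=2\ell_C/d_C,\qquad W_C=(1-\tau_C)_+^2(1+\tau_C),\qquad \epsilon_C=\eta\exp(-d_C/s).$$
Thus $d_C$ is at most the distance from $C$ to the other atoms, and $\ell_C\ge s+\frac32{\rm diam}\,C$. We call $C$ \emph{isolated} if $\tau_C<1$. In that case $\tau_C\le1-W_C\le2\tau_C$; otherwise $W_C=0$. We also need the function
$$\chi_\epsilon(t)=\max_{0\le\lambda\le1}(\lambda t-\epsilon\lambda^2).$$
It equals 0 for $t\le0$, $t^2/4\epsilon$ for $0\le t\le2\epsilon$, and $t-\epsilon$ beyond, so it is continuously differentiable in $t$ and $\epsilon>0$. Going from small sets to large ones, we define
\begin{align}
\Phi_A(x)&=F_A+\sum_{C\subsetneq A}P_C,\qquad G_A(q)=\min_{Q_A=q}\Phi_A,\label{Phi}\\
P_C(x)&=W_C\,\chi_{\epsilon_C}\big(\hat G_C(Q_C)-\Phi_C(x)\big).\label{P}
\end{align}
Symbols without a subscript refer to the whole system, so $U=G(Q)+U_{SR}$. Two facts will be used repeatedly. First, $P_C\ge0$, and $P_C=0$ whenever $Q_C$ is an integer, because then $\Phi_C\ge G_C(Q_C)=\hat G_C(Q_C)$. Second, choosing $\lambda=\theta/W_C$ gives
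\begin{equation}\label{low}
\Phi_C+P_C\ge(1-\theta)\Phi_C+\theta\hat G_C(Q_C)-\epsilon_C,\qquad 0\le\theta\le W_C .
\end{equation}

The last term is a sum over disjoint H$_2$O groups,
$$U_{SR}=\sum_{a<a'}\tilde w_a\tilde w_{a'}\,v_2+\sum_{a<a'<a''}\tilde w_a\tilde w_{a'}\tilde w_{a''}\,v_3 .$$
Here $\tilde w_a=w_a\prod_{k\in O,\,k\ne j}(1-b_{jk})$, with $j$ the oxygen of $a$. The functions $v_2$ and $v_3$ depend on the positions of the six or nine atoms involved and are fixed below. They are bounded, continuously differentiable and of finite range.

We begin the proof of (i) with the geometry of isolated sets: \emph{any two of them are disjoint or nested}. Otherwise there would be atoms $i\in C\cap C'$, $j\in C\setminus C'$ and $k\in C'\setminus C$, and
$$d_C\le r_{ik}<\ell_{C'}<d_{C'}\le r_{ij}<\ell_C<d_C ,$$
which is impossible. There are therefore fewer than $2N$ isolated sets. Each is a connected component of the graph joining atoms no farther apart than its diameter, so all are found by single-linkage clustering. Each requires at most $4N+1$ values of $G_C$, which gives the count in (i). No set is isolated if the atoms can be connected by steps of at most $2s=5$\,\AA.

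The main step is to show that \emph{$\Phi_A$ is strongly convex for every set $A$}, even though $P_C$ contains $\Phi_C$ with a minus sign. We use induction on the size of $A$. Minimizing a convex function at fixed $Q_C$ gives a convex function of $Q_C$, so we may assume that $\hat G_C$ is convex for all $C\subsetneq A$.

Let $C_1,\dots,C_k$ be the maximal isolated proper subsets of $A$, if there are any, and let $C_0$ be the remaining atoms. These sets are more than $2s$ apart. With $t=1-W_C\lambda$, Eqs.~(\ref{Phi}) and (\ref{P}) become
\begin{align*}
\Phi_A&=F_A+\sum_{m\ge1}\big[\Phi_{C_m}+P_{C_m}-F_{C_m}\big],\\
\Phi_C+P_C&=\max_{1-W_C\le t\le1}\big[t\,\Phi_C+(1-t)\hat G_C-\epsilon_C(1-t)^2/W_C\big].
\end{align*}
Since $t\ge\tau_C>0$, we can substitute these formulas into each other repeatedly and move all maxima outside. Hence $\Phi_A$ is the maximum, over one parameter $t_C\in[1-W_C,1]$ for each isolated $C\subsetneq A$, of a convex function plus
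\begin{equation}\label{Y}
Y_A=F_A+\sum_{m\ge1}\big[t_{C_m}Y_{C_m}-F_{C_m}\big]=F_A-\sum_C\theta_CF_C .
\end{equation}
Here $\theta_C=(1-t_C)\prod t_{C'}\ge0$, with the product over isolated $C'$ such that $C\subsetneq C'\subsetneq A$. It suffices to prove that $Y_A$ is strongly convex, uniformly in the $t_C$.

Replace each $F$ in Eq.~(\ref{Y}) by $\mathcal F$. The result is $\Lambda_A+\frac12M_A$, where
\begin{align*}
\Lambda_A&=L_{C_0}+\sum_{m\ge1}t_{C_m}\Lambda_{C_m},\\
M_A&=D(\rho_A,\rho_A)+\sum_{m\ge1}\big[t_{C_m}M_{C_m}-D(\rho_{C_m},\rho_{C_m})\big].
\end{align*}
The function $\Lambda_A$ is strongly convex in $(x,\mathbf p)$, uniformly because $t_C\ge\tau_C$. We next show that $M_A\ge0$.

For a distribution $\nu$ inside a ball of radius $r$, let $\nu^*$ be the surface charge on that ball with the same multipole moments $q_{lm}$. It has the same potential as $\nu$ on and outside the sphere, and
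$$S_r(\nu)\equiv D(\nu^*,\nu^*)=\sum_{l,m}\frac{4\pi}{2l+1}\,\frac{|q_{lm}|^2}{r^{2l+1}} .$$
From $D(\nu-\nu^*,\nu^*)=0$ and from this series, respectively,
\begin{equation}\label{S}
D(\nu,\nu)\ge S_r(\nu),\qquad \frac r{r'}\,S_r(\nu)\ge S_{r'}(\nu)\quad(r'\ge r).
\end{equation}
We claim that, for all real $x$ and $\mathbf p$ and a ball centered on any atom of $A$,
\begin{equation}\label{ons}
M_A\ge S_{\ell_A}(\rho_A),
\end{equation}
where $\ell_A$ is given by the same formula as before, also when $A$ is the whole system.

Suppose that the claim holds for $C_1,\dots,C_k$. For each of these $t_C\ge\ell_C/(d_C/2)$, so Eq.~(\ref{S}) gives $t_CM_C\ge S_{d_C/2}(\rho_C)$. The enlarged balls, of radii $d_{C_m}/2$, do not overlap, since any two centers are at least $\max(d_{C_m},d_{C_n})$ apart. They also miss the clouds of $C_0$, since $d_C-s>d_C/2$. Replacing each $\rho_{C_m}$ by its surface charge on the enlarged ball therefore changes none of the mutual interactions. With $\nu=\rho_{C_0}+\sum_{m\ge1}\rho^*_{C_m}$ we obtain $M_A\ge D(\nu,\nu)$.

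Now $d_{C_m}\le{\rm diam}\,A$, because $C_m$ is a proper subset of $A$. Thus $\nu$ lies within a distance
$${\rm diam}\,A+\max\big(s,\tfrac12{\rm diam}\,A\big)\le\ell_A$$
of the center. It has the same moments as $\rho_A$, so the first inequality in Eq.~(\ref{S}) proves Eq.~(\ref{ons}). The same argument with $k=0$ starts the induction.

Thus $M_A$ is a nonnegative quadratic polynomial in $(x,\mathbf p)$, and so it is convex. Completing the square in $\mathbf p$ shows that $\mathcal F_C-F_C$ is also a nonnegative quadratic polynomial. Finally,
$$Y_A(x)=\min_{\mathbf p}\Big[\Lambda_A+\tfrac12M_A+\sum_C\theta_C(\mathcal F_C-F_C)\Big],$$
because the bracket equals $\mathcal F_A-\sum_C\theta_CF_C$. The bracket is uniformly strongly convex, and minimizing over $\mathbf p$ preserves this property. This completes the induction. The minimizing $x$ is therefore unique, and so is $\mathbf p$, since $\mathcal F$ is strongly convex. This proves (i).

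For (ii) we use Danskin's theorem \cite{danskin}. Suppose that $f(R,x)$ and $\nabla_Rf$ are jointly continuous, that $x$ ranges over a fixed compact set, and that the minimizer $x(R)$ is unique. Then $\min_xf$ is continuously differentiable, with gradient $\nabla_Rf(R,x(R))$. No differentiability in $x$ is needed.

Let $R$ be the nuclear positions. The function $F_A$ has the required continuity: the kinks of $\hat e_a$ stay at the integers, and the Coulomb integrals are continuously differentiable because $\nabla g$ is square integrable. If $\Phi_C$ has the required continuity, then (i) and the theorem show that each $G_C(q)$ is continuously differentiable. So are $W_C$, $\epsilon_C$ and $\chi$, and hence $P_C$ has the required continuity too. Induction over all subsets shows that $U$ is continuously differentiable, including at geometries where a set becomes isolated.

For the lower bound, $D(\rho,\rho)$ and all $P_C$ are nonnegative. The bracket in Eq.~(\ref{L}) is uniformly bounded below, and $\sum_aw_a\le N$. The oxygens that contribute to $U_{SR}$ are more than 1.2\,\AA\ apart, so each has a bounded number of others within range. The weights on each oxygen add up to at most 1, so $|U_{SR}|\le{\rm const}\cdot N$. This proves (ii).

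We turn to the molecule and the small clusters. No isolated set can cut an intact group, so $\Phi=F$ for such a group alone. At integer charge $q$ the minimum has $x_i=q/|a|$. Different harmonics are orthogonal under $D$, and the self-energies cancel, leaving
$$\mathcal F=E_a(q)+\tfrac12(\mathbf p-\boldsymbol\mu_a)\cdot\alpha_a^{-1}(\mathbf p-\boldsymbol\mu_a).$$
Hence $U=E_a(q)$. A uniform field $\boldsymbol{\mathcal E}$ is included by adding $-\boldsymbol{\mathcal E}\cdot\int\mathbf r\rho_A$ to each $L_A$, and gives $\mathbf p=\boldsymbol\mu_a+\alpha_a\boldsymbol{\mathcal E}$. With the Partridge--Schwenke surface \cite{ps} as input, the molecule has exactly its geometry and all its harmonic and anharmonic force constants. In Ref.~\cite{lps}, by comparison, the bending frequency is 27\% too low and the two stretching frequencies are interchanged.

For the dimer, take $v_2$ to be the reference energy minus the energy of the six atoms computed with $U_{SR}=0$. Multiply it by a smooth symmetric cutoff that has compact support in the internal coordinates and equals 1 on the chosen geometries. For the trimer, define $v_3$ in the same way with $v_2$ already included. All $\tilde w_a$ equal 1 for intact molecules, which proves (iii). The reference surfaces may be those of Refs.~\cite{mbpol,qaqua}. This agreement is built in and is not a prediction.

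Larger clusters behave as insulators. Suppose that all atoms belong to intact groups, and set $x_i=q_a/|a|$ with integers $|q_a|<2|a|$ that add up to $Q$. Relax the dipoles, and let $\phi_a=D(g_a,\rho-\rho_a)$. Write $I_a^+=E_a(q_a+1)-E_a(q_a)$ and $I_a^-=E_a(q_a)-E_a(q_a-1)$. The right and left derivatives of $F$ with respect to $Q_a$ are $I^\pm_a\mp\kappa_a+\phi_a$. By convexity this state minimizes $F$ if
\begin{equation}\label{lock}
\max_a\,(I_a^-+\kappa_a+\phi_a)\le\min_a\,(I_a^+-\kappa_a+\phi_a).
\end{equation}
It then minimizes $\Phi\ge F$ as well, because all $P_C$ vanish on it. Molecules and solvated ions thus carry exactly integer charges whenever Eq.~(\ref{lock}) holds. If the inequality is strict, a weak field moves only the dipoles. Since $D$ is positive, the polarizability is then at most $\sum_a(\alpha_a^{-1}-T)^{-1}$, which is linear in the size of the cluster.

We now prove (iv). Constants may depend on the fragments, but not on how they are placed. For large $d$ the term $U_{SR}$ is additive and can be dropped. Each fragment $K_m$ is isolated, with $1-W_{K_m}=O(1/d)$ and $\epsilon_{K_m}$ exponentially small. Every other isolated set is therefore part of a fragment or a union of fragments.

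Let $\Phi^0_m$ and $G^0_m$ refer to fragment $m$ with the others removed, and let $Q_m=Q_{K_m}$. For $C\subsetneq K_m$ the other fragments change $d_C^{-12}$, and hence $W_C$ and $\epsilon_C$, by $O(d^{-12})$. The function $\chi$ is Lipschitz, and neither minimization nor interpolation enlarges a uniform error. By induction, $\Phi_{K_m}=\Phi^0_m+O(d^{-12})$ uniformly, and the same holds for $\hat G_{K_m}$.

The multipole expansion of the interaction between fragments gives
\begin{equation}\label{V}
V(x)\equiv F-\sum_mF_{K_m}=\sum_{m<n}\frac{Q_mQ_n}{R_{mn}}+V'(x).
\end{equation}
Here $R_{mn}$ is the distance between reference atoms of two fragments, and $V'$ is a quadratic polynomial with coefficients $O(d^{-2})$. Eliminating the dipoles preserves this form, because their Hessian is uniformly positive and their couplings to other fragments are $O(d^{-2})$.

Let the integers $q_m$ attain the minimum in Eq.~(\ref{limit}), and let $x^0$ consist of the corresponding minimizers of the $\Phi_m^0$. At $x^0$ the penalties of the fragments and of their unions vanish, so
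\begin{equation}\label{up}
U\le U_\infty+V(x^0)+O(d^{-12}).
\end{equation}
For a lower bound, drop the penalties of the unions and apply Eq.~(\ref{low}) to the fragments. For $0\le\theta\le\min_mW_{K_m}$,
\begin{equation}\label{down}
\Phi\ge\Psi_\theta+V-O(d^{-12}),\qquad \Psi_\theta=\sum_m\big[(1-\theta)\Phi^0_m+\theta\hat G^0_m(Q_m)\big].
\end{equation}
The function $\sum_m\hat G^0_m$ is linear on each unit cell of the variables $Q_m$. The intersection of a cell with the plane $\sum_mQ_m=Q$ has integer vertices, since at a vertex at most one coordinate could be fractional and the sum is an integer. Hence $\sum_m\hat G_m^0\ge U_\infty$. Taking $\theta=1-O(1/d)$ in Eq.~(\ref{down}) and comparing with Eq.~(\ref{up}) gives $U=U_\infty+O(1/d)$.

Suppose next that the $q_m$ are unique, and let $\delta=\sum_m|Q_m-q_m|$. Below, the $c_i$ are positive constants. The piecewise linear function now has a unique minimizer, so $\sum_m\hat G^0_m\ge U_\infty+c_1\delta$. Also $\sum_m\Phi^0_m\ge U_\infty-c_2\delta$, because the $\Phi^0_m$ are Lipschitz and a total change $\delta$ in the $x_i$ restores the charges $q_m$.

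Fix $\theta<1$ with $\theta c_1>(1-\theta)c_2$; this value is allowed for large $d$. Then $\Psi_\theta-U_\infty$ is at least a positive multiple of $\delta$, and it vanishes at $x^0$. Being strongly convex with its minimum at $x^0$, it is also at least a positive multiple of $|x-x^0|^2$. Averaging these two bounds and using Eq.~(\ref{V}), we find
$$\Phi(x)\ge U_\infty+V(x^0)+\Big(c_3-\frac{c_4}d\Big)\delta+c_3|x-x^0|^2-\frac{c_4}{d^2}|x-x^0|-O(d^{-12}).$$
The two terms in $|x-x^0|$ add up to at least $-O(d^{-4})$. Comparison with Eq.~(\ref{up}) shows that, at the minimum,
\begin{equation}\label{tail}
\delta=O(d^{-4}),\qquad U=U_\infty+V(x^0)+O(d^{-4}).
\end{equation}
This proves (iv). It also shows that the interaction is that of integer-charged fragments through order $d^{-3}$.

If each fragment is an intact group, $V$ depends on $x$ only through the $Q_m$, so the term $c_4|x-x^0|/d^2$ is absent. The fragments have no isolated proper subsets, so the $O(d^{-12})$ terms reduce to $\sum_m\epsilon_{K_m}$. Both errors in Eq.~(\ref{tail}) are then exponentially small. For example, removing one hydrogen from a free molecule gives neutral H and OH, since the ionic channels lie more than 11\,eV higher.

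The long-range dependence of $W_C$ on the geometry cannot be replaced by finite-range terms. The argument adapts the familiar analysis of stretched H$_2^+$ in density functional theory \cite{zy}. Consider any variational model in which two hydrogen atoms at distance $d>r_c$ interact only through the Coulomb energy of their charges. For $Q=1$ its energy is
$$\min_q\,\big[f(q)+f(1-q)+q(1-q)/d\big],$$
where $f$ is independent of $d$ and need not be convex. If the charges are unique, symmetry forces $q=\frac12$. Comparison with $q=0$ then gives $2f(\frac12)+1/(4d)\le f(0)+f(1)$ for all $d>r_c$. The limiting energy is at most $2f(\frac12)$, so it lies below Eq.~(\ref{limit}) by at least $e^2/(4r_c)$. This is 0.60\,eV for $r_c=6$\,\AA.

Bounded higher multipoles change $1/(4d)$ by $O(d^{-2})$, and one large fixed $d$ still shows that the limit is too low. For variational models with unique charges, the question of Ref.~\cite{thomas} therefore has a negative answer.

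In the present model the same example can be solved in closed form. For one hydrogen, $F=\hat E(x)-\kappa x(1-x)$ on $[0,1]$, with $\kappa=J/2+\eta$. For two, uniqueness gives $x=\frac12$, and for $d\ge2s$
\begin{equation}\label{h2}
U-U_\infty=\frac1{4d}-\frac{(1-W)\kappa}2-2W\epsilon .
\end{equation}
Table~\ref{tab2} evaluates this expression. The error vanishes in the limit, though in this degenerate case it does so only as $1/d$.

\begin{table}[h]
\begin{tabular}{|l|l|l|l|l|l|}
\hline
$d$ (\AA) & 10 & 20 & 50 & 100 & $\infty$\\
\hline
Without the $P_C$ & $-1.75$ & $-1.93$ & $-2.04$ & $-2.07$ & $-2.11$\\
Full potential & $-0.96$ & $-0.45$ & $-0.16$ & $-0.07$ & 0\\
\hline
\end{tabular}
\caption{$U-U_\infty$ (in eV) for stretched H$_2^+$, from Eq.~(\ref{h2})}
\label{tab2}
\end{table}

The coefficient of $1/d$ stays bounded as fragments are added, which is the trend tested in Ref.~\cite{geng}. Let $n$ hydrogen atoms share $Q=1$, with all $d_{\{i\}}\ge d>2s$. Let $I^+$ and $I^-$ be the ionization energy and electron affinity of the atom. For each atom,
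$$\hat E-F\le\kappa|x_i|,\qquad 1-W\le4s/d,\qquad \hat E(x_i)\ge E(0)+I^+x_i+(I^+-I^-)(-x_i)_+ .$$
Spreading the charges on spheres of radius $d/2$ bounds their interaction below by $-\sum_ix_i^2/d\ge-2\sum_i|x_i|/d$. Put $\gamma=(4s\kappa+2)/d$, and note that $\sum_i|x_i|=1+2\sum_i(-x_i)_+$. As soon as $2\gamma\le I^+-I^-$, Eq.~(\ref{low}) with $\theta=W$ gives
$$-\gamma-n\eta\exp(-d/s)\le U-U_\infty\le0 .$$
The upper bound comes from placing the whole charge on one atom. Only the exponentially small term depends on $n$.

In conclusion, a polarizable potential can let every bond break and reach the integer-charge limit for every fragmentation, while keeping unique charges, continuous forces and prescribed small-cluster surfaces. The proofs of uniqueness, continuity and (iv) did not depend on the chemistry of water. They apply to any charge-equilibration model with positive hardnesses, smooth finite-range parameters and clouds of finite radius, once $s$ is taken to cover these ranges. Adding the terms (\ref{P}) then repairs its dissociation limits and changes nothing at geometries without isolated sets.

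The limitations are as follows. The results concern finite systems, and spin is not resolved. For a single hole on non-reacting molecules, the scheme of Ref.~\cite{geng} reaches the limit faster than Eq.~(\ref{h2}). No accuracy is claimed for reaction barriers or for the liquid, which would require fitting and simulation. Any further smooth, stable, finite-range function of the positions can be added for that purpose without affecting (i), (ii) or (iv).

\begin{thebibliography}{99}
\bibitem{sd} F.H. Stillinger, C.W. David, J. Chem. Phys. 69 (1978) 1473.
\bibitem{oss} L. Ojam\"ae, I. Shavitt, S.J. Singer, J. Chem. Phys. 109 (1998) 5547.
\bibitem{lps} E. Lussetti, G. Pastore, E. Smargiassi, A fully polarizable and dissociable potential for water, arXiv:cond-mat/0309219.
\bibitem{mbpol} V. Babin, C. Leforestier, F. Paesani, J. Chem. Theory Comput. 9 (2013) 5395; V. Babin, G.R. Medders, F. Paesani, ibid. 10 (2014) 1599.
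\bibitem{qaqua} Q. Yu et al., J. Phys. Chem. Lett. 13 (2022) 5068.
\bibitem{pplb} J.P. Perdew, R.G. Parr, M. Levy, J.L. Balduz, Phys. Rev. Lett. 49 (1982) 1691.
\bibitem{qeq} A.K. Rapp\'e, W.A. Goddard III, J. Phys. Chem. 95 (1991) 3358.
\bibitem{ko} T.W. Ko, J.A. Finkler, S. Goedecker, J. Behler, Nat. Commun. 12 (2021) 398.
\bibitem{sqe} R.A. Nistor, J.G. Polihronov, M.H. M\"user, N.J. Mosey, J. Chem. Phys. 125 (2006) 094108.
\bibitem{acks2} T. Verstraelen, P.W. Ayers, V. Van Speybroeck, M. Waroquier, J. Chem. Phys. 138 (2013) 074108.
\bibitem{muser} M.H. M\"user, Eur. Phys. J. B 85 (2012) 135.
\bibitem{peeketi} A.R. Peeketi, B.P. Uberuaga, T.E. Jones, arXiv:2604.27910.
\bibitem{baldwin} W.J. Baldwin, I. Batatia, M. Vondr\'ak, J.T. Margraf, G. Cs\'anyi, arXiv:2603.14700.
\bibitem{geng} J. Geng, X.-M. Cao, arXiv:2612.07113.
\bibitem{thomas} J. Thomas et al., arXiv:2611.03499.
\bibitem{cioslowski} J. Cioslowski, B.B. Stefanov, J. Chem. Phys. 99 (1993) 5151.
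\bibitem{valone} S.M. Valone, S.R. Atlas, Phys. Rev. Lett. 97 (2006) 256402.
\bibitem{thole} B.T. Thole, Chem. Phys. 59 (1981) 341.
\bibitem{verstichel} B. Verstichel, H. van Aggelen, D. Van Neck, P.W. Ayers, P. Bultinck, J. Chem. Phys. 132 (2010) 114113; arXiv:0910.4094.
\bibitem{onsager} L. Onsager, J. Phys. Chem. 43 (1939) 189.
\bibitem{crc} CRC Handbook of Chemistry and Physics, CRC Press, Boca Raton, tables of ionization energies, electron affinities and polarizabilities.
\bibitem{danskin} J.M. Danskin, The Theory of Max-Min, Springer, Berlin, 1967.
\bibitem{ps} H. Partridge, D.W. Schwenke, J. Chem. Phys. 106 (1997) 4618.
\bibitem{zy} Y. Zhang, W. Yang, J. Chem. Phys. 109 (1998) 2604.
\end{thebibliography}

\end{document}
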